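\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\newenvironment{pf}[1][Proof]{\noindent\textbf{#1:}\ }{\hfill$\square$\par\medskip}

\begin{document}
\title{A short proof of the symplectic restriction theorem for polar actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a polar $G$-manifold, $\Sigma$ a section and $\Pi$ its generalized
Weyl group. Chen and Ou proved that restriction maps $C^\infty(T^*M)^G$ onto
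$C^\infty(T^*\Sigma)^\Pi$ and preserves Poisson brackets. We give a simpler
proof, which needs neither the Sasaki metric nor symplectic slices. It also does
not assume the two-variable restriction theorem of Joseph and Tevelev, whose
original proof rests on Kumar's refinement of the PRV conjecture. Instead, the
required invariant polynomials are constructed directly, as traces and
polarizations.
\end{abstract}

\section{Introduction}

Consider an isometric action of a compact Lie group $G$ on a complete Riemannian
manifold $M$. Following Palais and Terng \cite{PT}, a \emph{section} is a
connected closed embedded submanifold $\Sigma$ that intersects every orbit and is
perpendicular to the orbits wherever it meets them. An action with a section is
\emph{polar}. Its \emph{generalized Weyl group} is $\Pi=N(\Sigma)/Z(\Sigma)$,
where $N(\Sigma)$ and $Z(\Sigma)$ are the setwise and pointwise stabilizers of
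$\Sigma$ in $G$. For an orthogonal representation we write $K,V,\fa,W$ in place
of $G,M,\Sigma,\Pi$.

The model examples come from a Cartan decomposition $\fr=\fk\oplus V$ of a real
semisimple Lie algebra. The action on $V$ of the connected group $K$ generated by
$\ad\fk$ is called an \emph{s-representation}. Its sections are the maximal
abelian subspaces $\fa\subseteq V$, and $W$ is the Weyl group of the restricted
roots. Chevalley's classical theorem describes the invariants of one vector (see
\cite[p.~143]{Wa}).

\begin{theorem}[Chevalley]\label{chev}
For an s-representation, restriction is an isomorphism $\R[V]^K\to\R[\fa]^W$. For
a connected complex semisimple group $L$ with Lie algebra $\fl$, Cartan
subalgebra $\fh$ and Weyl group $W$, restriction is an isomorphism
$\C[\fl]^L\to\C[\fh]^W$.
\end{theorem}

Now lift a polar action to $T^*M$, and regard $T^*\Sigma$ as the set of covectors
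along $\Sigma$ that vanish on its normal spaces. Both cotangent bundles carry
their canonical Poisson brackets. The purpose of this note is to reprove the main
theorem of \cite{CO}.

\begin{theorem}[Chen--Ou]\label{main}
For every polar action of $G$ on $M$ and every section $\Sigma$, restriction
$$C^\infty(T^*M)^G\longrightarrow C^\infty(T^*\Sigma)^\Pi$$
is a surjective homomorphism of Poisson algebras.
\end{theorem}

Chen and Ou used this to settle a case of a conjecture of Lerman, Montgomery and
Sjamaar \cite{LMS} on reduced cotangent bundles. The difficulty of Theorem
\ref{main} lies in the following algebraic statement.

\begin{theorem}\label{lin}
For every polar representation of a compact group $K$, restriction
$\R[V\times V]^K\to\R[\fa\times\fa]^W$ is surjective.
\end{theorem}

Theorem \ref{lin} is due to Panyushev \cite{Pa} for split $\fr$, to Joseph
\cite{Jo} for adjoint representations, and to Tevelev \cite{Te} for all
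s-representations. Mendes \cite{Me} deduced the general case. Joseph and Tevelev
rely on Kumar's theorems \cite{Ku1,Ku2}, which prove and refine the
Parthasarathy--Ranga Rao--Varadarajan (PRV) conjecture. Elementary arguments by
polarization and its generalizations handle the classical Weyl groups, but fail
for $F_4$ \cite{Hu}. The preprint \cite{Pol} also states a surjectivity theorem
for polar representations; we have not checked its argument and do not use it.

The proof in \cite{CO} quotes Theorem \ref{lin} and applies it in slices of
$T^*M$. To do so it shows that $T^*\Sigma$ is totally geodesic for the Sasaki
metric and computes the symplectic slice representations.

We simplify both the algebra and the geometry. Section 2 proves Theorem \ref{lin}
without Kumar's theorems. The main observation is that Joseph's theorem follows
from Hilbert's syzygy theorem, because the desired invariant is an alternating
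sum of traces on a free resolution. Together with polarization this covers all
but three irreducible symmetric spaces, and for those three a trace of
$3\times3$ matrices suffices. We have not seen these two trace arguments
elsewhere. Unlike Tevelev's proof, ours consults the table of restricted root
systems.

Section 3 deduces Theorem \ref{main} using only slices in $M$ and one coordinate
chart. As in \cite{CO}, we quote the basic theory of polar actions and the
theorems of Dadok and Schwarz. These are stated where they are needed.

\section{Invariant polynomials on $V\times V$}

We prove three lemmas and then Theorem \ref{lin}. The first lemma is Joseph's
theorem. Its proof combines the functions $\tr\rho(y)^b$, familiar from the usual
proof of Theorem \ref{chev}, with the standard device of computing a trace on a
projective resolution (compare \cite{St}). The module $\cN$ below is an
elementary substitute for the direct image of a line bundle under the
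Grothendieck--Springer map.

\begin{lemma}\label{trace}
Let $L$ be a simply connected complex semisimple group with Lie algebra $\fl$,
Cartan subalgebra $\fh$ and Weyl group $W$. Then restriction
$\C[\fl\times\fl]^L\to\C[\fh\times\fh]^W$ is surjective.
\end{lemma}

\begin{pf}
The dominant integral weights are Zariski dense in $\fh^*$, so their powers span
$\C[\fh]$. It is therefore enough to extend
$$f(x,y)=\sum_{w\in W}q(wx)\,\lambda(wy)^b,$$
where $q\in\C[\fh]$, $b\ge0$, and $\lambda$ is the highest weight of an
irreducible finite-dimensional representation $\rho:\fl\to\End E$.

We first express $f$ as a trace. Put $S=\C[\fl]$, and let
$\mathfrak m_x\subset S$ be the ideal of a point $x$. The group $L$ acts on the
polynomial maps $s:\fl\times\fh\to E$ by $(gs)(x,z)=g\,s(g^{-1}x,z)$. Let $\cN$
be the quotient of this space of maps by the sum of the images of the
multiplication operators
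$$\rho(x)-\lambda(z),\qquad p(x)-p(z)\quad(p\in S^L\text{ homogeneous}).$$
These operators are homogeneous and commute with $L$. Hence $\cN$ is a graded
$S$-module with a compatible action of $L$, and multiplication by $q(z)$ is an
equivariant endomorphism $\phi$ of $\cN$. Since $\C[\fh]$ is a finite module over
$\C[\fh]^W=S^L|_\fh$, the module $\cN$ is finitely generated over $S$.

Let $x\in\fh$ be a regular element at which distinct weights of $E$ take distinct
values. The map $\fh\to\fh/W$ is unramified along $Wx$, so the polynomials
$p(x)-p(z)$ in $z$ generate the ideal of the finite set $Wx$. The fibre of $\cN$
at $x$ is thus
$$\cN(x):=\cN/\mathfrak m_x\cN
 =\bigoplus_{w\in W}E\big/\bigl(\rho(x)-\lambda(wx)\bigr)E .$$
The torus $\exp\fh$ fixes $x$, so $\fh$ acts on this fibre. The summand indexed
by $w$ is the weight space of the extreme weight $\lambda\circ w$, which is a
line. On it $\phi$ acts by $q(wx)$, and $y\in\fh$ acts by $\lambda(wy)$. Hence
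\begin{equation}\label{fibre}
f(x,y)=\tr\bigl(\phi\,y^b\mid\cN(x)\bigr).
\end{equation}

Next we compute this trace on a resolution. By complete reducibility,
$\mathfrak m_0\cN$ has a graded $L$-stable complement $U_0$ in $\cN$, and
$S\otimes U_0\to\cN$ is onto. Repeating this with the successive kernels gives a
minimal graded free resolution of $\cN$, which is finite by Hilbert's syzygy
theorem:
\begin{equation}\label{res}
0\to S\otimes U_n\to\cdots\to S\otimes U_0\to\cN\to0 .
\end{equation}
Here the $U_i$ are finite-dimensional $L$-modules and all maps are equivariant.
Again by complete reducibility, an $L$-map out of $U_i$ lifts through any
equivariant surjection. So $\phi$ lifts to an equivariant chain map of
(\ref{res}). Its components are equivariant polynomial maps
$\phi_i:\fl\to\End U_i$. Writing $\rho_i$ for the action of $\fl$ on $U_i$, we
obtain an $L$-invariant polynomial on $\fl\times\fl$:
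$$F(x,y)=\sum_{i=0}^n(-1)^i\tr\bigl(\phi_i(x)\,\rho_i(y)^b\bigr).$$

The points at which $\cN$ is locally free form a nonempty $L$-stable Zariski open
set $\Omega\subseteq\fl$. It meets $\fh$, because $L\fh$ is dense in $\fl$. For
$x\in\Omega\cap\fh$ the localization of (\ref{res}) at $x$ splits, so the
sequence of fibres
$$0\to U_n\to\cdots\to U_0\to\cN(x)\to0$$
is exact. Its maps commute with $\fh$ and intertwine the $\phi_i(x)$ and $\phi$.
Traces are additive in exact sequences, so (\ref{fibre}) gives $F(x,y)=f(x,y)$
for generic $x\in\fh$ and all $y\in\fh$. Therefore $F$ extends $f$.
\end{pf}

The second lemma is classical \cite{We}. It is put to the same use in
\cite{Hu,Me}.

\begin{lemma}\label{power}
Let $\Gamma$ be the group of all permutations, or of all signed permutations, of
the coordinates of $\R^n$. The algebra $\R[\R^n\times\R^n]^\Gamma$ is generated
by the polynomials $\sum_i(x_i+ty_i)^d$ with $t\in\R$ and $d>0$, where $d$ is
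even in the signed case.
\end{lemma}

\begin{pf}
Averaging monomials shows that the invariants are spanned by the sums
$$\sum m_1(x_{i_1},y_{i_1})\cdots m_k(x_{i_k},y_{i_k})$$
over distinct indices $i_1,\dots,i_k$. Here the $m_j$ are nonconstant monomials
in two variables, of even degree in the signed case. Such a sum differs from
$\prod_j\sum_i m_j(x_i,y_i)$ by sums of the same kind with fewer factors. By
induction on $k$, the sums $\sum_i m(x_i,y_i)$ generate. Finally, a monomial
$m(u,v)$ of degree $d$ is a linear combination of the powers $(u+tv)^d$.
\end{pf}

\begin{lemma}\label{f4}
Let $\fr=\fk\oplus V$ be simple, with restricted root system of type $F_4$.
Suppose that $\fk$ has exactly one three-dimensional ideal $\fs$. Then Theorem
\ref{lin} holds for the s-representation on $V$.
\end{lemma}

\begin{pf}
Write the long roots as $\pm e_i\pm e_j$ and the short roots as $\pm e_i$ and
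$\frac12(\pm1,\pm1,\pm1,\pm1)$. Let $Q$ be the lattice they span. Nonzero vectors
of $2Q$ have length at least $2$, and the parity of $|\alpha|^2$ is constant on
each class in $Q/2Q$. It follows that no root lies in $2Q$, that the short roots
fall into twelve classes $\{\pm\alpha\}$, and that the long roots fall into three
further classes
$$\Delta_j=\{\pm e_j\pm e_4,\ \pm e_k\pm e_l\},\qquad\{j,k,l\}=\{1,2,3\}.$$
Each $\Delta_j$ consists of an orthogonal basis and its negative. The group $W$
has order $1152$ and is transitive on the roots of each length. So the stabilizer
$\Gamma$ of $\Delta_1$ has order $384=2^4\cdot4!$, and is the full group of
signed permutations of that basis.

For $\alpha$ a root or $0$, let $\fr_\alpha$ be the corresponding weight space of
$\fa$, and put $\fk_\alpha=\fk\cap(\fr_\alpha+\fr_{-\alpha})$. With respect to
the Killing form, $\fk$ is the orthogonal sum of $\fk_0$ and the $\fk_\alpha$
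with $\alpha>0$. Each character $\epsilon:Q\to\{\pm1\}$ defines an automorphism
of $\fr$, equal to $\epsilon(\alpha)$ on $\fr_\alpha$. It preserves $\fk$, and
hence $\fs$. Therefore
$$\fs=\bigoplus_{c\in Q/2Q}\fs_c,\qquad
  \fs_c=\fs\cap\sum_{\alpha\in c}\fk_\alpha .$$
Since $K$ preserves $\fs$, the dimension of $\fs_c$ is constant on $W$-orbits of
classes. As $\dim\fs=3$, it is zero for the twelve short classes. Also
$\fs\ne\fs_0$: otherwise $\fs$ would centralize $\fa$, hence $K\fa=V$, whereas
$\fk$ acts faithfully on $V$. So $\fs$ is the sum of three orthogonal lines
$\ell_1,\ell_2,\ell_3$, belonging to the classes of $\Delta_1,\Delta_2,\Delta_3$.

Let $P$ and $P_\alpha$ be the orthogonal projections of $\fk$ onto $\fs$ and
$\fk_\alpha$. The self-adjoint operator $PP_\alpha|_\fs$ vanishes unless $\alpha$
is long. For $\alpha\in\Delta_j$ it kills the two lines other than $\ell_j$, so
it is a multiple of the projection onto $\ell_j$. The multiple is the same for
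all long roots, by conjugacy. It equals $\frac14$, because these operators sum to
the identity as $\alpha$ runs over the positive roots.

For even $d>0$ consider the $K$-equivariant polynomial map
$$A_d:V\to\End\fs,\qquad A_d(z)=P(\ad z)^d|_\fs .$$
If $z\in\fa$, then $(\ad z)^d=\alpha(z)^d$ on $\fk_\alpha$. So $A_d(z)$ is
diagonal, acting on $\ell_j$ by
$$p_{j,d}(z)=\tfrac18\sum_{\alpha\in\Delta_j}\alpha(z)^d .$$

Now let $f\in\R[\fa\times\fa]^W$. Lemma \ref{power}, applied to $\Gamma$, gives a
polynomial $\Phi$, real numbers $t_i$ and even $d_i>0$ such that
$$f(x,y)=\Phi\bigl(p_{j,d_1}(x+t_1y),\dots,p_{j,d_k}(x+t_ky)\bigr)$$
for $j=1$. Since $f$ is $W$-invariant, the same identity holds for $j=2,3$. Fix
any order of the factors in each monomial of $\Phi$. Then
$$\tfrac13\tr\Phi\bigl(A_{d_1}(x+t_1y),\dots,A_{d_k}(x+t_ky)\bigr)$$
is a $K$-invariant polynomial on $V\times V$ that extends $f$.
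\end{pf}

Two classification results show that these lemmas suffice. The first is Dadok's
theorem \cite{Da,EH}, in the form used in \cite[Section 2]{Me}. The second is
read off from \cite[Chapter X, Tables V and VI]{He}.

\begin{proposition}\label{dadok}
A compact connected polar subgroup of $SO(V)$ is contained in a group with the
same orbits, sections and generalized Weyl group, whose action is the product of
a trivial representation and s-representations of simple Lie algebras.
\end{proposition}

\begin{proposition}\label{table}
Every noncompact real simple Lie algebra $\fr=\fk\oplus V$ satisfies at least one
of the following.
\begin{itemize}
\item[(a)] It is split, or it is a complex Lie algebra regarded as a real one.
\item[(b)] Its restricted root system has type $A$, $B$, $C$ or $BC$.
\item[(c)] It has type EII, EVI or EIX. Then the restricted root system is $F_4$,
and $\fk$ is the sum of $\mathfrak{su}(2)$ and, respectively, $\mathfrak{su}(6)$,
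$\mathfrak{so}(12)$ or $\mathfrak e_7$.
\end{itemize}
\end{proposition}

\begin{pf}[Proof of Theorem \ref{lin}]
We begin with the reduction made in \cite{Me}. The identity component $K^0$ is
polar with the same sections as $K$, and it permutes them transitively. Hence
$K=N(\fa)K^0$. If a $W$-invariant polynomial has a $K^0$-invariant extension,
averaging over $N(\fa)$ therefore gives a $K$-invariant extension. So we may
assume that $K$ is connected, and then replace it by the larger group of
Proposition \ref{dadok}. For a product action, both algebras of invariants are
the tensor products of those of the factors. This leaves the s-representation of
a simple algebra $\fr$, and we go through Proposition \ref{table}.

In case (a), put $\fl=\fr\otimes\C$ if $\fr$ is split, and $\fl=\fr$ if $\fr$ is
complex. Then $V\subseteq\fl$, the group $K$ acts by inner automorphisms of
$\fl$, and $\fh=\fa\oplus i\fa$ is a Cartan subalgebra with Weyl group $W$.
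Regard $f\in\R[\fa\times\fa]^W$ as a complex polynomial on $\fh\times\fh$, extend
it by Lemma \ref{trace}, and take the real part on $V\times V$.

In case (b), $W$ is the group of signed permutations on $\fa=\R^n$, or the group
of permutations on the hyperplane $\fa=\{\sum x_i=0\}\subset\R^n$. In the latter
case invariants extend to $\R^n\times\R^n$ by orthogonal projection. So by Lemma
\ref{power}, the algebra $\R[\fa\times\fa]^W$ is generated by polynomials
$p(x+ty)$ with $p\in\R[\fa]^W$. These extend because $p$ does, by Theorem
\ref{chev}.

Case (c) is covered by Lemma \ref{f4}.
\end{pf}

\section{The restriction theorem for $T^*M$}

We now prove Theorem \ref{main}. We use the following standard facts; see
\cite[Theorems 3.2 and 4.6, Corollary 4.9]{PT} and \cite[Proposition 1.3]{GZ}.

\begin{proposition}\label{polar}
Let $\Sigma$ be a section of a polar action, and let $p\in\Sigma$.
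\begin{itemize}
\item[(i)] $\Sigma$ is totally geodesic.
\item[(ii)] $T_p\Sigma$ is a section for the representation of $G_p$ on
$T_p(Gp)^\perp$.
\item[(iii)] $Gp\cap\Sigma=\Pi p$.
\item[(iv)] $T_pM=T_p\Sigma\oplus T_p(Gp)$ for all $p$ in a dense subset of
$\Sigma$.
\end{itemize}
\end{proposition}

We also use Schwarz's theorem \cite{Sc}: if $q_1,\dots,q_k$ generate the
polynomial invariants of a representation of a compact Lie group, then every
smooth invariant has the form $h(q_1,\dots,q_k)$ with $h\in C^\infty(\R^k)$. As
in \cite{CO}, apply this to $W$ acting on $\fa\times\fa$, and extend each $q_i$
by Theorem \ref{lin}. It follows that for every polar representation
\begin{equation}\label{smooth}
C^\infty(V\times V)^K\longrightarrow C^\infty(\fa\times\fa)^W
\quad\text{is surjective.}
\end{equation}
We globalize (\ref{smooth}) with tubes in $M$, as Mendes \cite{Me} does for
tensor fields. Each tube deals with whole fibres of $T^*M$ at once, which is why
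no slices in $T^*M$ are needed.

\medskip
\begin{pf}[Proof of Theorem \ref{main}]
\emph{Surjectivity.} The metric identifies $T^*M$ equivariantly with $TM$, and
$T^*\Sigma$ with $T\Sigma$. Let $f\in C^\infty(T\Sigma)^\Pi$. Fix $p\in\Sigma$
and put $K=G_p$, $V=T_p(Gp)^\perp$ and $\fa=T_p\Sigma$. Define a $K$-equivariant
map
$$e:V\times V\to TM,\qquad e(x,y)=d(\exp_p)_x(y).$$
Since $\Sigma$ is connected, complete and totally geodesic, $\exp_p\fa=\Sigma$.
So $e$ maps $\fa\times\fa$ into $T\Sigma$, and every element of $K$ that
preserves $\fa$ lies in $N(\Sigma)$. Thus $f\circ e$ is a smooth $W$-invariant
function on $\fa\times\fa$. By (ii) and (\ref{smooth}) it extends to some
$H\in C^\infty(V\times V)^K$.

By the slice theorem there is an open ball $D\subseteq V$ about $0$ such that
$[g,x]\mapsto g\exp_px$ identifies $G\times_KD$ with an open neighbourhood $U_p$
of $Gp$. The vectors tangent to the fibres of $U_p\to G/K$ form a $G$-invariant
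subbundle of $TU_p$. The map $[g,x,y]\mapsto g\,e(x,y)$ identifies
$G\times_K(D\times V)$ with this subbundle, so $H$ defines a smooth $G$-invariant
function on it. Composing with the orthogonal projection onto the subbundle gives
$F_p\in C^\infty(TU_p)^G$.

By construction $F_p=f$ on $T\Sigma_p$, where $\Sigma_p=\exp_p(D\cap\fa)$ is open
in $\Sigma$. Every orbit in $U_p$ meets $\Sigma_p$ by (ii), so
$\Sigma\cap U_p=N(\Sigma)\Sigma_p$ by (iii). Both $F_p$ and $f$ are
$N(\Sigma)$-invariant, so they agree on all of $T(\Sigma\cap U_p)$.

The sets $U_p$ cover $M$. Choose a locally finite $G$-invariant smooth partition
of unity $(\chi_i)$ on $M$ with $\chi_i$ supported in $U_{p_i}$, and pull it back
to $TM$. Then $\sum_i\chi_iF_{p_i}$ is a smooth $G$-invariant extension of $f$.

\smallskip
\emph{Brackets.} Let $p$ be as in (iv), and let $\mathfrak q$ be a linear
complement to the Lie algebra of $G_p$ in that of $G$. The map
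$$\Sigma\times\mathfrak q\to M,\qquad(s,t)\mapsto(\exp t)\,s$$
is a local diffeomorphism at $(p,0)$. It gives coordinates $(s^i,t^j)$ near $p$,
and canonical coordinates $(s,t,\sigma,\tau)$ on $T^*M$. The fields
$\partial/\partial t^j$ are tangent to the orbits. Along $\Sigma$ they therefore
span the normal spaces, so locally $T^*\Sigma=\{t=0,\ \tau=0\}$, with canonical
coordinates $(s,\sigma)$.

The covector $(s,0,\sigma,0)$ annihilates the directions tangent to the orbit,
and so does its translate by $\exp t$. Moreover $\exp t$ carries
$\partial/\partial s^i$ at $(s,0)$ to $\partial/\partial s^i$ at $(s,t)$. The
translate is therefore $(s,t,\sigma,0)$. Consequently every $G$-invariant
function $F$ satisfies $\partial F/\partial t^j=0$ on $T^*\Sigma$. For invariant
$F_1$ and $F_2$, the second sum in
$$\{F_1,F_2\}=
\sum_i\Bigl(\frac{\partial F_1}{\partial s^i}\frac{\partial F_2}{\partial\sigma_i}
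-\frac{\partial F_1}{\partial\sigma_i}\frac{\partial F_2}{\partial s^i}\Bigr)
+\sum_j\Bigl(\frac{\partial F_1}{\partial t^j}\frac{\partial F_2}{\partial\tau_j}
-\frac{\partial F_1}{\partial\tau_j}\frac{\partial F_2}{\partial t^j}\Bigr)$$
thus vanishes on $T^*\Sigma$, while the first is the bracket of the restrictions.
This proves
$$\{F_1,F_2\}|_{T^*\Sigma}=\{F_1|_{T^*\Sigma},F_2|_{T^*\Sigma}\}$$
over a dense subset of $\Sigma$, and hence everywhere by continuity. Restriction
also preserves sums and products, so the theorem follows.
\end{pf}

\end{document}
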